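# How many resamples does a false discovery rate envelope need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A global envelope test controls the family-wise error rate at level $\alpha$ with about $1/\alpha$ resamples, whatever the number $m$ of hypotheses and their dependence. We determine the corresponding requirement for the false discovery rate (FDR) when the marginal distributions are unknown and the true null statistics are only assumed jointly exchangeable with their resampled copies. The answer is of order $\log m$. We construct an envelope that controls FDR in finite samples under arbitrary dependence. Under independence it contains the rejections of the oracle Benjamini–Hochberg procedure at a level $\gamma<\alpha$ with $(c+o(1))\log m$ resamples, where $c=(1-\gamma)/\{(\alpha-\gamma)\log(1/\gamma)\}$. No valid procedure of any kind can uniformly make even half as many rejections as the oracle with fewer than $(1-2\alpha)c\log m$ resamples. The same constants determine how frequent a common shock may be. In a one-sample model, the number of independent curves needed is $(1+o(1))\log_2\log m$. We also obtain finite-sample control of the false discovery exceedance, and show that an assumption in a recent method for it cannot be dropped.

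**Keywords:** arbitrary dependence, false discovery exceedance, global envelope test, lower bound, permutation test

## 1 Introduction

### 1.1 Motivation and overview

An envelope test draws a band from resampled curves and rejects wherever the observed curve leaves it. For the family-wise error rate (FWER), such a test is valid under any dependence, and about $1/\alpha$ resamples suffice to run it (Westfall and Young 1993; Myllymäki et al. 2017). Mrkvička and Myllymäki (2020) asked for an FDR analogue. It should use a single threshold, make no assumption on the marginal distributions or the correlation, and need only a moderate number of resamples. They proposed two algorithms and studied their FDR by simulation.

We determine to what extent these demands are compatible. The main results are two pairs of matching bounds. Order $\log m$ resamples are necessary and sufficient to combine FDR control under arbitrary dependence with the power of the Benjamini–Hochberg (BH) procedure (Theorem 3). In a one-sample model, about $\log_2\log m$ independent curves are necessary and sufficient (Theorem 4). The lower bounds hold for all procedures, and the upper bounds are attained by an envelope.

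The BH procedure controls FDR under independence (Benjamini and Hochberg 1995) and positive regression dependence (Benjamini and Yekutieli 2001). Under arbitrary dependence its level must be divided by about $\log m$ (Benjamini and Yekutieli 2001; Guo and Rao 2008). It can fail even for two-sided Gaussian tests (Dobriban 2026; Lei 2026). Conditional calibration (Fithian and Lei 2022) repairs it when suitable conditional distributions are known. The e-closure principle (Xu et al. 2025) characterizes all valid procedures, but does not say how many resamples a powerful one needs. Mary and Roquain (2022) studied the required size of a null training sample, without arbitrary dependence.

Resampling estimates of FDR go back to Yekutieli and Benjamini (1999), Storey and Tibshirani (2001) and Tusher et al. (2001). Romano et al. (2008) proved asymptotic control for a bootstrap step-down method. Finite-sample permutation theory has mostly concerned confidence bounds for the false discovery proportion, at a fixed threshold (Hemerik and Goeman 2018b) or along a prespecified family of curves (Meinshausen 2006; Hemerik et al. 2019).

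The closest method to ours is that of Hemerik (2025), which compares the same resampled counts with the observed number of rejections. It controls the false discovery exceedance provided that the null statistics remain invariant conditionally on the non-null ones. That paper suggests that this assumption may be unnecessary, and notes that no powerful finite-sample method was known without a dependence assumption. We settle both points.

Three ideas below have clear antecedents. Integrating over the possible number of rejections is due to Benjamini and Yekutieli (2001) and Blanchard and Roquain (2008). Letting the false hypotheses react to the true ones is the device of Su (2018). Keeping only the winning resample at each location is familiar from multiple knockoffs (Gimenez and Zou 2019).

### 1.2 Failure of uncorrected envelopes: a motivational example

Consider an array with $B$ rows, where row $0$ is the data and the other rows are resamples. Fix $\gamma\in(0,1)$ and a large integer $K$. The true hypotheses form $B$ blocks. Block $j$ has $K^j$ columns, with the value $x_j=B+1-j$ in row $j+U \pmod B$ and zeros elsewhere. Here $U$ is uniform, so the null columns are invariant under cyclic shifts of the rows.

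Let $a$ be the block that falls in the data row. There are $\lceil K^{B-1}/\gamma\rceil$ false hypotheses. Give $\lceil K^{a-1}/\gamma\rceil$ of them the data value $B+2$ and the others the data value $-1$. Set all their resampled values to zero.

At every threshold from $x_a$ upwards, **every** resample has at most $\gamma$ times as many exceedances as the data. Hence the plug-in rule of Storey and Tibshirani rejects block $a$, even if the mean over the resamples is replaced by the maximum. It does not reject the columns with value $-1$. Its false discovery proportion is therefore always at least
$$
\frac{K^a}{K^a+\lceil K^{a-1}/\gamma\rceil},
$$
which tends to one as $K\to\infty$.

The same holds for the single-step method of Hemerik (2025) when $B\ge1/\alpha$. Its threshold is nonnegative and does not exceed the last point at which some resample has more than $\gamma$ times the data count. That point lies below $x_a$. So its exceedance probability is one, although unconditional invariance holds. Small independent noise removes the ties without changing this conclusion.

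The example uses about $K^B$ hypotheses. The rest of the paper shows that a failure of this kind requires $B=O(\log m)$, and that no method can escape it in that range without losing power.

### 1.3 Outline of the work

Sections 2 and 3 describe the testing problem and the rejection regions. Section 4 gives the envelope, its error control and its power. Sections 5 and 6 determine the required numbers of resamples and of curves. Section 7 discusses the scope of the results.

## 2 Multiple hypothesis testing

We test $m$ hypotheses, and $\mathcal M_0$ denotes the set of true ones. We observe a data vector $T_0$ and resamples $T_1,\dots,T_s$ in $[-\infty,\infty)^m$, where large values speak against the null. They form an array with $B=s+1$ rows and $m$ columns. The only assumption is the following.

**(E)** For each $b$, some permutation of the rows moves row $b$ to position $0$ and preserves the joint law of the columns in $\mathcal M_0$.

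This holds if the rows are exchangeable on $\mathcal M_0$. It is the usual condition for permutation methods: it holds for a finite group of transformations, or for random draws from it, when the null part of the data is invariant (Hemerik and Goeman 2018a; Hemerik et al. 2019). Nothing is assumed about the other columns.

A procedure is a possibly randomized map from arrays to rejection sets. If it makes $\rho$ rejections, of which $V$ are false, put $Q=V/\max(\rho,1)$. The procedure is *valid* if $\mathbb EQ\le\alpha$ for every law satisfying (E).

For a real threshold $t$, put
$$
N_b(t)=\#\{k:T_{bk}\ge t\},\qquad V_b(t)=\#\{k\in\mathcal M_0:T_{bk}\ge t\}.
$$
Write $R(t)=N_0(t)$ and $Q(t)=V_0(t)/\max(R(t),1)$.

## 3 Envelopes as thresholds

Let $\mathcal E_t$ be a family of bands that widen as $t$ increases. Give each curve, at each location $k$, the score equal to the value of $t$ at which the band reaches it. Thresholding the data scores at $t$ then rejects where the data curve is outside $\mathcal E_t$ or on its boundary.

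The family may be fixed in advance. It may also be built at each location from the other $s$ curves by a symmetric rule, as is the continuous min-max envelope of Mrkvička and Myllymäki (2020). In both cases each column is transformed separately and equivariantly, so the scores inherit (E). It therefore suffices to choose a threshold.

## 4 FDR estimation

### 4.1 An envelope valid under arbitrary dependence

Fix $\gamma\in(0,\alpha)$ and a smallest number of rejections $r_0\in[1,m]$. Unless stated otherwise, $r_0=1$. Put
$$
L=\log\frac{m}{\gamma r_0},\qquad
B_0=\frac{(1-\gamma)L}{(\alpha-\gamma)\log(1/\gamma)}. \tag{1}
$$

**Algorithm 1** (quantile envelope).

1. For each $t$ with $R(t)\ge r_0$, compute $C(t)=\#\{b\ge1:N_b(t)>\gamma R(t)\}$.
2. Call $t$ *admissible* if $1+C(t)\le B/B_0$.
3. Return $\mathcal E_t$ for the admissible $t$ with the most rejections. If there is none, reject nothing.

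Only the observed scores need to be tried as thresholds. For $\alpha=0.05$ and $\gamma=0.04$, the algorithm can be run with $B=371$ when $m=10^4$, and with $B=509$ when $m=10^6$. If at least one percent of the domain must be rejected, $B=234$ suffices at every resolution.

Validity follows from a maximal inequality.

**Theorem 1.** *Assume (E) and let $\gamma\in(0,1)$. Let $\psi\ge0$ be nondecreasing, zero on $[0,\gamma]$ and constant on $[1,\infty)$. Put*
$$
\Psi(x)=\int_0^x\psi(y)\frac{dy}{y},\qquad
\Delta(t)=\frac1B\Big\{\psi(1)+\sum_{b=1}^s\psi\Big(\frac{N_b(t)}{R(t)}\Big)\Big\}.
$$
*Then, for every $\kappa\ge0$,*
$$
\mathbb E\max\{\Psi(Q(t)):R(t)\ge r_0,\ \Delta(t)\le\kappa\}\le\kappa L,
$$
*where the maximum of the empty set is zero.*

*Proof.* For real $r\ge r_0$, let $\mathcal T_r$ be the set of $t$ with
$$
\frac1B\sum_{b=0}^s\psi\big(V_b(t)/r\big)\le\kappa.
$$
It contains all large $t$ and grows with $r$. Put $W_b(r)=\max_{t\in\mathcal T_r}V_b(t)$, which is nondecreasing in $r$. The vector $(V_b(t))_b$ is monotone in $t$ and takes finitely many values, so one $t$ attains all these maxima. Hence
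$$
\frac1B\sum_{b=0}^s\psi\big(W_b(r)/r\big)\le\kappa. \tag{2}
$$
Define
$$
Z_b=\sup_{r\ge r_0}\Psi\big(\min\{1,W_b(r)/r\}\big).
$$
If $R(t)\ge r_0$ and $\Delta(t)\le\kappa$, then $t\in\mathcal T_{R(t)}$, because $V_0\le R$ and $V_b\le N_b$. So the maximum in the theorem is at most $Z_0$.

Fix $b$ and $r$, and suppose that $x=\min\{1,W_b(r)/r\}>\gamma$. Then $xr\le m$, and $W_b(u)/u\ge xr/u$ for all $u\ge r$. Therefore
$$
\int_{r_0}^{m/\gamma}\psi\Big(\frac{W_b(u)}u\Big)\frac{du}u
\ge\int_r^{xr/\gamma}\psi\Big(\frac{xr}u\Big)\frac{du}u=\Psi(x).
$$
The left side thus bounds $Z_b$. Averaging over $b$ and using (2) gives $B^{-1}\sum_bZ_b\le\kappa L$ for every array.

Finally, $(Z_b)_b$ depends only on the null columns and is equivariant under permutations of the rows. By (E), $\mathbb EZ_b=\mathbb EZ_0$ for all $b$. ∎

**Corollary 1.** *Assume (E).*

*(a) Algorithm 1 is valid, and so is any data-dependent choice of an admissible threshold.*

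*(b) Let $0<\gamma<\delta<1$ and replace $B_0$ by $L/\{\alpha\log(\delta/\gamma)\}$. Then, with probability at least $1-\alpha$, $Q(t)\le\delta$ for all admissible $t$.*

*Proof.* Take $\psi(y)=\mathbf 1\{y>\gamma\}$ and $\kappa=1/B_0$. Then $\Delta(t)\le\kappa$ is the admissibility condition, and $\Psi(x)=\log_+(x/\gamma)$. Concavity of the logarithm gives
$$
x\le\gamma+\frac{1-\gamma}{\log(1/\gamma)}\Psi(x),\qquad 0\le x\le1,
$$
which proves (a). Part (b) follows from Markov's inequality. ∎

Another useful choice is $\psi(y)=\min(y,1)\mathbf 1\{y>\gamma\}$ with $\kappa=(\alpha-\gamma)/L$. Here $\Psi(x)=(x-\gamma)_+$ on $[0,1]$, so this rule is also valid. It accepts every threshold with $R(t)\ge r_0$ whose plug-in estimate $s^{-1}\sum_{b\ge1}N_b(t)/R(t)$ is at most $(\alpha-\gamma)/L-1/B$. The logarithmic factor of Benjamini and Yekutieli is now applied only to the resamples whose ratio exceeds $\gamma$.

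### 4.2 Power

Let $\mu(t)$ be a nonincreasing function, interpreted as the expected null count. The *oracle at level $\gamma$* rejects $\{k:T_{0k}\ge t\}$ for the most liberal $t$ with $\mu(t)\le\gamma R(t)$. For $\mu(t)=mF[t,\infty)$, this is the BH procedure with known null distribution $F$. Let $\rho^*$ be its number of rejections.

**Lemma 1.** *Let $N(t)$ be a bounded nonincreasing process with $\mathbb EN(t)\le\mu(t)$ and $\operatorname{Var}N(t)\le d\mu(t)$. For $\varepsilon\in(0,1]$ and $\lambda>0$,*
$$
\mathbb P\big(N(t)>(1+\varepsilon)^2\max\{\mu(t),\lambda\}\text{ for some }t\big)\le\frac{2d}{\varepsilon^3\lambda}.
$$

*Proof.* Put $\lambda_j=\lambda(1+\varepsilon)^j$ and $N^{(j)}=\sup\{N(t):\mu(t)\le\lambda_j\}$ for $j\ge0$. By bounded convergence, $N^{(j)}$ has mean at most $\lambda_j$ and variance at most $d\lambda_j$. So it exceeds $(1+\varepsilon)\lambda_j$ with probability at most $d/(\varepsilon^2\lambda_j)$. These probabilities sum to at most $2d/(\varepsilon^3\lambda)$. If none of these events occurs, bound $N(t)$ by $N^{(j)}$ for the least $j$ with $\mu(t)\le\lambda_j$. ∎

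**Theorem 2.** *Suppose that $B\ge B_0$ and that $N_1,\dots,N_s$ satisfy the conditions of Lemma 1. With probability at least $1-4dB_0/(\varepsilon^3\lambda)$, every $t$ with*
$$
R(t)\ge r_0\quad\text{and}\quad(1+\varepsilon)^2\max\{\mu(t),\lambda\}\le\gamma R(t)
$$
*is admissible.*

*Proof.* It suffices that fewer than $\lfloor B/B_0\rfloor$ resamples violate the bound of Lemma 1. Their expected number is at most $2dB/(\varepsilon^3\lambda)$, and $\lfloor B/B_0\rfloor\ge B/(2B_0)$. Apply Markov's inequality. ∎

With $\mu=\mathbb EN_b$, the variance condition holds if each resampled coordinate is independent of all but $d-1$ others. The marginal distributions may differ, and nothing is required of the data row.

## 5 The number of resamples

We measure power in *two-group models with shocks*. Such a model is given by distributions $F,F^*,H$ and probabilities $\omega,p$. Each hypothesis is false with probability $\omega$, and each row is shocked with probability $p$, all independently. Given these choices, the entries are independent. The data entry of a false hypothesis has law $H$. Every other entry has law $F^*$ in a shocked row and $F$ otherwise.

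Condition (E) holds given $\mathcal M_0$. The case $p=0$ is the classical independent model, while a shock moves a whole curve at once. The oracle uses $\mu(t)=mF[t,\infty)$.

Let $B$ and $p$ depend on $m$. A sequence of procedures *keeps pace* with the oracle if
$$
\mathbb P\big(\rho^*\ge(\log m)^2,\ \rho<\rho^*/2\big)\to0
$$
uniformly over all models with shock probability at most $p$. For $0<\gamma<\alpha<1/2$, put
$$
c^+(\gamma)=\frac{1-\gamma}{(\alpha-\gamma)\log(1/\gamma)},\qquad
c^-(\gamma)=\frac{(1-\alpha)(1-2\gamma)}{(\alpha-\gamma)\log(1/\gamma)}.
$$
Then $(1-2\alpha)c^+\le c^-\le c^+$.

**Theorem 3.** *Let $0<\gamma<\alpha<1/2$, and consider the oracle at level $\gamma$.*

*(a) Let $p=0$. If $\liminf B/\log m>c^+$, then Algorithm 1, with a parameter slightly above $\gamma$, keeps pace. If any sequence of valid procedures keeps pace, then $\liminf B/\log m\ge c^-$.*

*(b) Let $B/\log m\to\infty$ and $\log B=o(\log m)$. If $\limsup p\log m<1/c^+$, then Algorithm 1, with a parameter slightly above $\gamma$, keeps pace. If any sequence of valid procedures keeps pace, then $\limsup p\log m\le1/c^-$.*

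*In the positive statements, "half as many rejections" can be replaced by "all rejections of the oracle".*

*Proof of sufficiency.* Run the algorithm with $\gamma_1=(1+\varepsilon)^2\gamma$. Take $\varepsilon$ so small that the assumed strict inequality also holds for $c^+(\gamma_1)$. Then $B_0\sim c^+(\gamma_1)\log m$.

For (a), apply Theorem 2 with $d=1$ and $\lambda=\gamma(\log m)^2$. Outside an event of probability $O(1/\log m)$, the oracle's threshold is admissible whenever $\rho^*\ge(\log m)^2$.

For (b), we have $B/B_0\to\infty$. So, for some fixed $\varepsilon'>0$, at most $(1-\varepsilon')B/B_0$ resamples are shocked, with probability tending to one. By Lemma 1, the expected number of unshocked resamples that violate its bound is $O(B/(\log m)^2)=o(B/B_0)$. The oracle's threshold is again admissible with probability tending to one. ∎

*Proof of necessity.* Suppose not, and pass to a subsequence. For some $c<c^-(\gamma)$, we may assume that $B\le c\log m$ in case (a) and that $p=1/(c\log m)$ in case (b). Choose $g<\gamma$ with $c<c^-(g)$, and put $K=1/g$. Let
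$$
q_j=K^j(\log m)^3/m,
$$
and let $J^*$ be the largest $j$ with $q_j\le1/(B\log m)$. Then $J^*\sim\log m/\log K$. Put $J=\min(J^*,B)$ in case (a) and $J=\min(J^*,\lfloor1/p\rfloor)$ in case (b). All $o(1)$ terms below are uniform in the index $\ell$.

*Step 1: models in which the procedure must reject.* Fix $x_0>x_1>\dots>x_J>0$. Let $F_0$ give mass $q_j$ to $x_j$ for $0\le j\le J$, and the remaining mass to zero. For $\ell\ge1$, obtain $F_\ell$ from $F_0$ by moving the mass at $x_\ell$ to zero. Put
$$
\omega_0=(1/g-1)q_0,\qquad \omega_\ell=q_\ell\quad(\ell\ge1).
$$
Let $P_\ell$ be the model with $F=F_\ell$, $F^*=F_0$, $H=\delta_{x_\ell}$, $\omega=\omega_\ell$ and shock probability $p$, conditioned on the data row being unshocked. Since $p\to0$, the procedure has FDR at most $\alpha+o(1)$ under $P_\ell$, and it still keeps pace.

The data entries have law $G_\ell=(1-\omega_\ell)F_\ell+\omega_\ell\delta_{x_\ell}$, and
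$$
q_\ell\le G_\ell\{x_\ell\}\le q_\ell/g,\qquad
\frac{F_\ell[x_\ell,\infty)}{G_\ell[x_\ell,\infty)}\le g+o(1).
$$
All $F_\ell$ and $G_\ell$ put mass at most $\eta$ away from zero, where $B\eta\to0$.

We have $g<\gamma$ and $mq_\ell\ge(\log m)^3$. Chebyshev's inequality therefore shows that $\rho^*\ge mq_\ell/2$ with probability tending to one. Hence the event $\Gamma_\ell=\{\rho\ge mq_\ell/4\}$ has probability $1-o(1)$.

Let $A$ be the number of rejected columns with data value $x_\ell$. Given the array, each such column is a false hypothesis with probability $\theta_\ell=\omega_\ell/G_\ell\{x_\ell\}$, and all other columns are true hypotheses. Thus
$$
\theta_\ell\,\mathbb E_\ell[A/\rho;\Gamma_\ell]=\mathbb E_\ell[1-Q;\Gamma_\ell]\ge1-\alpha-o(1).
$$
Let $A'$ count only those of these columns whose resampled entries are all zero. Then $\mathbb E_\ell(A-A')\le mq_\ell B\eta/g$, and so
$$
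\mathbb E_\ell[A'/\rho;\Gamma_\ell]\ge\{1-\alpha-o(1)\}/\theta_\ell. \tag{3}
$$

*Step 2: a common component.* Give each of $B$ abstract rows $b$ a label $\ell(b)\in\{0,\dots,J\}$.

- In case (a), $J$ rows receive the labels $1,\dots,J$, and the others receive $0$.
- In case (b), the labels are independent. Each nonzero label has probability $p$.

The probability $w$ that a uniformly chosen row has a nonzero label is $J/B$ or $Jp$, respectively. In both cases
$$
\liminf w\ge\min\{1,\,1/(c\log K)\}. \tag{4}
$$

For a row $a$ with label $\ell$, define a product law $M_a$ for one column. Position $a$ has law $G_\ell$, the other positions with label $\ell$ have law $F_0$, and the remaining positions have law $F_\ell$. Let $z_b$ be the column with $x_{\ell(b)}$ in position $b$ and zeros elsewhere, and put
$$
\nu=(1-\eta)^B\sum_bq_{\ell(b)}\delta_{z_b}.
$$
Under any $M_a$, position $b$ equals $x_{\ell(b)}$ with probability at least $q_{\ell(b)}$. Each other position is zero with probability at least $1-\eta$. Therefore $\nu\le M_a$ **for every** $a$. The total mass $|\nu|$ is at most $B\eta<1$.

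*Step 3: a dependent model that imitates every $P_\ell$.* Draw the labels. Declare each hypothesis true with probability $|\nu|$, and draw the true columns independently from $\nu/|\nu|$. Independently, choose a uniformly random order of the rows, and let $a$ be the row placed first, as the data. Draw the false columns independently from $(M_a-\nu)/(1-|\nu|)$.

Given $\mathcal M_0$, the displayed rows are exchangeable on $\mathcal M_0$. The FDR of the procedure is therefore at most $\alpha$.

On the other hand, given the labels and the order, the columns are independent with law $M_a$. So, given $\ell(a)=\ell$, the displayed array has exactly the law $P_\ell$. For $\ell\ge1$, the other rows with label $\ell$ act as the shocked rows.

Given the labels, the order and the array, a column equal to $z_a$ is a true hypothesis with probability
$$
\frac{\nu\{z_a\}}{M_a\{z_a\}}\ge\frac{(1-\eta)^Bq_\ell}{G_\ell\{x_\ell\}}.
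$$
The columns counted by $A'$ are of this form. By (3),
$$
\mathbb E[Q\mid\ell(a)=\ell]\ge\{1-\alpha-o(1)\}\,q_\ell/\omega_\ell.
$$
The last ratio equals $1$ for $\ell\ge1$ and $g/(1-g)$ for $\ell=0$. Consequently
$$
\alpha\ge(1-\alpha)\Big\{w+(1-w)\frac g{1-g}\Big\}-o(1),
$$
which rearranges to
$$
\limsup w\le\frac{\alpha-g}{(1-\alpha)(1-2g)}=\frac1{c^-(g)\log K}.
$$
This bound is below $1$ because $\alpha<1/2$, and below $1/(c\log K)$ because $c<c^-(g)$. It contradicts (4). ∎

The number of resamples in Corollary 1(b) is also of optimal order. Suppose that a procedure satisfies $\mathbb P(Q>\delta)\le\alpha$ under (E), where $\gamma<\delta<1/2$, and keeps pace for $p=0$. Use the construction of case (a), and let $\ell\ge1$, so that $\theta_\ell=1$. With probability at least $1-\alpha-o(1)$ under $P_\ell$, both $\Gamma_\ell$ and $A\ge(1-\delta)\rho$ hold. In the model of Step 3, all but $o_P(\rho)$ of these $A$ columns are true hypotheses, so $Q>\delta$. Hence $\alpha\ge(1-\alpha)w-o(1)$. Letting $g\uparrow\gamma$ gives
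$$
\liminf\frac B{\log m}\ge\frac{1-\alpha}{\alpha\log(1/\gamma)}.
$$

## 6 The number of curves

Theorem 3 concerns procedures that see an array of statistics. The obstruction persists for independent raw observations, when the procedure may use the whole sample.

Let $Y_1,\dots,Y_n$ be independent and identically distributed in $\mathbb R^m$. Hypothesis $k$ states that $Y_{1k}$ is symmetric about zero. We assume that the subvector of $Y_1$ indexed by $\mathcal M_0$ has the same law as its negative. In this section, *valid* means that FDR is at most $\alpha$ under all such laws.

In a *benchmark model*, each coordinate independently draws a distribution from a prior, and its $n$ entries are independent draws from that distribution. Each distribution is either symmetric or supported on $(0,\infty)$. Let $R(t)$ be the number of coordinates with sample mean at least $t$, and $\mu(t)$ the expected number of true hypotheses among them. The oracle thresholds the sample means as in Section 4.2.

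**Theorem 4.** *Let $0<\gamma<\alpha/(1+\alpha)$. There are constants $c,C>0$ such that the following hold as $m\to\infty$.*

*(a) If $2^n\ge C\log m$, there is a valid procedure with this property, uniformly over the benchmark models. The probability that $\rho^*\ge(\log m)^2$ and that the procedure misses a false hypothesis rejected by the oracle tends to zero.*

*(b) If $n2^n\le c\log m$, then every sequence of valid procedures fails on some benchmark models, in the following sense. With probability tending to one, there are at least $(\log m)^2$ false hypotheses and the oracle rejects them all. Yet the procedure makes any rejection with probability at most $(1+e)\alpha+o(1)$.*

Thus, for $\alpha<1/(1+e)$, the critical number of curves is $(1+o(1))\log_2\log m$.

*Proof of (a).* Choose $\varepsilon\in(0,1]$ such that $\gamma_1=(1+\varepsilon)^2\gamma$ satisfies $\gamma_2=\gamma_1/(1-\gamma_1)<\alpha$. Compute $B_0$ with $\gamma_2$. For large $C$, we can split the observations into $\lceil\log_2B_0\rceil$ nonempty blocks. The group of blockwise sign changes then has size $B\in[B_0,2B_0)$.

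For a group element $b$, let $T_{bk}$ be the mean of the transformed column $k$ if all its entries are positive, and $-\infty$ otherwise. Condition (E) holds, so Algorithm 1 with parameter $\gamma_2$ is valid.

In a benchmark model, false hypotheses contribute nothing to $N_b$ for $b\ne0$. By symmetry, $N_b(t)$ is then binomial with mean at most $\mu(t)$. The number $V(t)$ of true hypotheses with mean at least $t$ is binomial with mean $\mu(t)$. Apply Lemma 1 to these $B$ processes with $\lambda=\gamma(\log m)^2$.

Outside an event of probability $O(1/\log m)$, whenever $\rho^*\ge(\log m)^2$, the oracle's threshold satisfies
$$
N_b(t)\le\gamma_1R(t)\quad(b\ne0),\qquad N_0(t)\ge R(t)-V(t)\ge(1-\gamma_1)R(t).
$$
So $N_b(t)\le\gamma_2N_0(t)$, and $t$ is admissible. Every false hypothesis with mean at least $t$ is then rejected. ∎

*Proof of (b).* Put $J=2^n$, $K=1+4/\gamma$ and $c=1/(8\log K)$. Let $q_j=K^{j-1}(\log m)^3/m$ for $1\le j\le J$. Since $n=O(\log\log m)$, for large $m$ we have
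$$
m\sum_jq_j\le2m^{1/(4n)}. \tag{5}
$$
Fix $1\ge x_1>\dots>x_J>1-1/n$. Put $\beta=1/(2J)$ and $h=(m\beta)^{-1/n}$, so that $h\le4m^{-1/n}\to0$.

*Step 1: benchmark models.* For $1\le\ell\le J$, let $P_\ell$ have the following prior on column types.

- *Sparse type $j$*, with probability $\beta$ for each $j$. An entry equals $x_j$ or $-x_j$ with probability $h$ each, and is zero otherwise.
- *Coin type $j$*, with probability $2^nq_j$ for each $j\ne\ell$. An entry equals $x_j$ or $-x_j$ with probability $1/2$ each.
- *Signal type*, with probability $q_\ell$. All entries equal $x_\ell$.
- *Zero type*, with the remaining probability.

Only the constant positive columns with value $x_j$, $j\le\ell$, have mean at least $x_\ell$. Since $m\beta h^n=1$,
$$
\mu(x_\ell)=\sum_{j<\ell}mq_j+\ell\le\gamma mq_\ell/2
$$
for large $m$. With probability tending to one there are at least $mq_\ell/2$ signals, and the oracle then rejects them all.

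*Step 2: a dependent model.* Let $\Lambda=\lceil\log m\rceil$. Each observation $i$ carries a hidden uniform label $u_i\in\{1,\dots,\Lambda\}$ and hidden fair signs $\xi_{i1},\dots,\xi_{iJ}$, all independent. The coordinates independently receive the following types.

- *Sparse types*, as before.
- *Echo type $j$*, with probability $q_j$. Entry $i$ is $x_j\xi_{ij}$.
- *Filler type $(j,S,\sigma,\zeta)$*, with probability $q_j$ each. Here $S$ is a set of $n$ labels, and $\sigma,\zeta:S\to\{-1,1\}$ satisfy $\zeta\not\equiv1$ and $\sigma\ne\zeta$. Entry $i$ is $x_j\sigma(u_i)$ if $u_i\in S$ and $\xi_{ij}=\zeta(u_i)$, and is zero otherwise.
- *Zero type*, with the remaining probability.

For each $j$ there are at most $D=(4\Lambda)^n$ filler types, and $\log D=O((\log\log m)^2)$. By (5), the probabilities above are well defined for large $m$.

Finally, replace each filler entry by $2$ with probability $m^{-2}$. This changes the law of the sample by at most $n/m$ in total variation, and makes every filler coordinate asymmetric. Given the types, the observations are independent and identically distributed. The other coordinates are jointly symmetric, so they form $\mathcal M_0$. Hence the procedure has FDR at most $\alpha$ in this model.

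*Step 3: comparison.* Let $\Omega_\ell$ be the event that the labels $u_i$ are distinct and that $\ell$ is the only index $j$ with $\xi_{1j}=\dots=\xi_{nj}=1$. These events are disjoint, and
$$
\sum_\ell\mathbb P(\Omega_\ell)=(1-o(1))(1-1/J)^{J-1}\ge e^{-1}-o(1). \tag{6}
$$
Condition on hidden variables in $\Omega_\ell$, and ignore the replacements by $2$. The columns are then independent and identically distributed. We compare their law with the column law of $P_\ell$.

A filler has no zero entry exactly when $S=\{u_1,\dots,u_n\}$ and $\zeta(u_i)=\xi_{ij}$ for all $i$. For $j\ne\ell$, such fillers and the echo together give mass $q_j$ to each of the $2^n$ sign patterns, as the coin type does. For $j=\ell$ there is no such filler, and the echo reproduces the signal type. So the two laws agree on all columns without zeros.

On nonzero columns containing a zero, the dependent model has excess mass at most $\tau=D\sum_jq_j$ in total. It has the same deficit at the zero column. Under $P_\ell$, each of the former columns that can occur has mass at least $\beta h^{n-1}/2=1/(2mh)$, and the zero column has mass at least $1/4$. By (5), the chi-square divergence of the column laws satisfies
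$$
m\chi^2\le(m\tau)^2\Big(2h+\frac4m\Big)\le48D^2m^{-1/(2n)}\to0.
$$
The squared total variation distance between the laws of the two samples is at most $(1+\chi^2)^m-1$. It tends to zero, uniformly in $\ell$ and in the hidden variables.

*Step 4: conclusion.* Let $A_\ell$ be the fraction of rejected columns equal to $(x_\ell,\dots,x_\ell)$, with $A_\ell=0$ if nothing is rejected. Under $P_\ell$, all false hypotheses have this column. Validity therefore gives
$$
\mathbb E_\ell A_\ell\ge P_\ell(\rho>0)-\alpha.
$$
In the dependent model, on $\Omega_\ell$, all such columns are of echo or sparse type, so $Q\ge A_\ell$. By Step 3,
$$
\alpha\ge\sum_\ell\mathbb P(\Omega_\ell)\{P_\ell(\rho>0)-\alpha-o(1)\}.
$$
Together with (6), this gives $\min_\ell P_\ell(\rho>0)\le(1+e)\alpha+o(1)$. ∎

## 7 Discussion

FDR is a weaker criterion than FWER, yet distribution-free FDR control with the power of BH needs more resamples. A useful FDR threshold may lie at any of about $\log m$ scales, and a different row of the array can be extreme at each scale. Algorithm 1 pays for this through the quantile of the resampled counts that it uses, and keeps the level $\gamma$ fixed. Theorem 3 shows that neither its number of resamples nor its quantile can be improved by more than the factor $1-2\alpha$, to first order. The exact constant between $c^-$ and $c^+$ remains open.

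The lower bounds are worst-case statements. They require power uniformly over unknown null distributions, and they use dependence between the true and the false hypotheses. They do not cover known marginal distributions, or Monte Carlo resamples drawn independently of the data.

The power guarantee has limits as well. Under strong dependence the envelope remains valid but can be conservative, and Theorem 3(b) shows that some loss is then unavoidable. Permutations can also carry part of the signal into the resamples, which enlarges $\mu$ in Theorem 2. We have not estimated the proportion of true hypotheses, and the numerical values in Section 4 come from formula (1), not from simulation.
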